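\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\fp{{\mathfrak p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Shimura families of Prym varieties]{The finiteness of Shimura families of Prym varieties of Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo, Frediani, Ghigi and Penegini construct Shimura varieties in the Prym
loci from families of Galois covers, and predict that their construction
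yields nothing in high dimension. We prove this prediction, for all finite
groups, base curves of any genus, and Prym varieties of Galois subcovers of
any degree. The main step is to show that the Shimura variety defined by the
group action is either a point or has dimension at least proportional to the
order of the group. We also show that the Prym varieties of Galois covers of
the line with more than $16$ branch points never sweep out a totally geodesic
subvariety, and that only finitely many abelian families sweep out one of
positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

We use the representation theory of finite and virtually abelian groups to
prove a finiteness theorem for special subvarieties of the Prym loci. If a
finite group acts on a family of curves, the associated Prym varieties lie in
a Shimura variety defined by the group action. Occasionally they fill it, and
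one obtains a special subvariety consisting generically of Prym varieties.
Hundreds of examples have been found in this way by computer. We show that
there are only finitely many in all.

The motivation comes from the Coleman--Oort conjecture on special subvarieties
of the Torelli locus. There, families of Galois covers were studied by Moonen
\cite{mo} for cyclic groups, and by Frediani, Ghigi and Penegini \cite{fgp} in
general; see also \cite{cgp}, \cite{fgs}. Colombo, Frediani, Ghigi and Penegini
\cite{cfgp} asked the analogous question for Prym varieties. They constructed
Shimura curves in the Prym loci from Galois covers, and stated the expectation
that none arise in this way in high dimension. Their construction was extended
to arbitrary double covers in \cite{fg}, to families of higher dimension in
\cite{fgm}, where the expectation is repeated, and to Galois subcovers of any
degree in \cite{gm}. For nonabelian groups the evidence has been computer
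searches in bounded genus. The non-existence theorems known to us for these
families, due to Mohajer \cite{moh1}, \cite{moh2} and Frediani \cite{fr},
concern abelian groups and require further hypotheses.

To state our results, fix $h,r\geq 0$ with $\delta:=3h-3+r\geq 1$, and let
$$\pi=\Big\langle \alpha_1,\beta_1,\dots,\alpha_h,\beta_h,x_1,\dots,x_r
\ \Big|\ \prod_j[\alpha_j,\beta_j]\prod_i x_i=1\Big\rangle.$$
A surjection of $\pi$ onto a finite group $G$, sending each $x_i$ to an element
$g_i\neq 1$, defines a $\delta$-dimensional family of $G$-covers $C\to C/G$ of
curves of genus $h$, with $r$ branch points. A {\bf Prym datum} consists of such
a surjection, for which $C$ has genus at least $2$, and a normal subgroup
$N\neq 1$ of $G$. Its Prym varieties are the connected kernels $P$ of the norm
maps $J(C)\to J(C/N)$, with the induced polarization. The classical case is
$|N|=2$. We write
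$$H^0(C,K_C)=H^0(C,K_C)^N\oplus V, \qquad n:=\dim (S^2V)^G,$$
where $V$ is the $G$-stable complement.

Let $Z$ be the closure of the locus of the varieties $P$ in the moduli space of
polarized abelian varieties. It lies in the image $S$ of the fixed locus of $G$
in Siegel space, and $S$ is an irreducible special subvariety of dimension $n$
\cite[\S 3]{fgp}. Since $\dim Z\leq\delta$, the equality $Z=S$ forces
$n\leq\delta$. The searches in \cite{cfgp}, \cite{fg}, \cite{fgm} are for data
with $n=\delta$, which is called condition (A) there. Our main theorem is:

\begin{thm}\label{main} Up to isomorphism, there are only finitely many Prym
data with $0<n\leq\delta$, as $h$, $r$, $G$ and $N$ all vary. In particular, if
$Z=S$ has positive dimension, then $\dim P$ is bounded by an absolute constant.
\end{thm}

The hypothesis $n>0$ cannot be dropped. For Jacobians the Torelli theorem gives
$n\geq\delta$, but there are infinitely many Prym data with $n=0$, already for
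$|N|=2$ (Example \ref{zero}). So $n$ need not grow with $G$, and the difficulty
is to rule out large groups for which $n$ is small but nonzero. We do this by
proving that there is a gap.

\begin{thm}\label{gap} There is an absolute constant $c>0$ such that every Prym
datum satisfies
$$n=0\qquad\text{or}\qquad n\geq c\,|G|\,\delta^2.$$
If $\delta\geq 4$, then $n\geq |G|(4\delta-15)^2/1296$.
\end{thm}

The explicit bound comes from averaging the Chevalley--Weil formula. For
$\delta\leq 3$, which includes the case of Shimura curves considered in
\cite{cfgp}, we argue by compactness, and obtain no explicit value of $c$. We
first show that if $n/|G|$ is small then $G$ has an abelian subgroup of bounded
index. The representations of such groups vary in continuous families, and we
show that if one of them contributes to $n$, then so do a positive proportion
of them.

The variety $Z$ could also be special without being equal to $S$. Special
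subvarieties are totally geodesic, so for covers of the line the following
result restricts this possibility.

\begin{thm}\label{geod} Consider the Prym data with $h=0$ for which $Z$ is
totally geodesic of positive dimension.
\begin{itemize}
\item[(i)] All of them have $r\leq 16$.
\item[(ii)] Only finitely many of them have $G$ abelian.
\end{itemize}
\end{thm}

Part (i) extends to all groups the result of \cite{moh1} that abelian families
give no special subvarieties of high dimension. We do not settle the broader
question of \cite{cfgp} on arbitrary special subvarieties of the Prym loci; see
Question \ref{rest} for what remains in the case of Galois covers.

\section{Notation and preliminaries}

We work over $\CC$. All representations are finite-dimensional and unitary, and
we view representations of quotients of $\pi$ as representations of $\pi$.

Let $m_i$ be the order of $g_i$. The genus $g$ of $C$ is given by
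\begin{equation}\label{rh}
2g-2=\kappa|G|,\qquad \kappa:=2h-2+\sum_i\Big(1-\frac1{m_i}\Big).
\end{equation}
Since $\delta\geq1$ and $g\geq 2$, we have $\kappa\geq 1/6$, the minimum being
attained for $h=0$ and orders $(2,2,2,3)$.

Define functions on the unit circle by
$$\varphi(e^{2\pi ix})=x,\qquad \psi(e^{2\pi ix})=\min\{x,1-x\}
\qquad (0\leq x<1).$$
Thus $\psi(z)=\min\{\varphi(z),\varphi(\bar z)\}$. For a representation $W$ of
$\pi$, put
$$a(W)=(h-1)\dim W+\sum_i\tr\varphi(x_i\mid W),\qquad b(W)=a(\overline W),$$
where $\tr\varphi(x\mid W)$ is the sum of the values of $\varphi$ on the
eigenvalues of $x$. We recall the standard properties of these numbers.

\begin{lem}\label{ab} The functions $a$ and $b$ are additive in direct sums, and
lower semicontinuous on $\Hom(\pi,U(d))$. If $W$ has no nonzero invariant
vector, then $a(W)$ and $b(W)$ are non-negative integers.
\end{lem}

\begin{proof} Additivity is clear, and $\varphi$ is lower semicontinuous. For the
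last assertion, extend the flat bundle defined by $W$ over each puncture using
an orthogonal holomorphic frame whose members have norms $|t|^x$, with
$0\leq x<1$. The degree of the extension is minus the sum of all these
exponents. The squared norm of a global section is bounded and subharmonic,
hence constant, so the section is flat and therefore zero. By Riemann--Roch, the
first cohomology groups of the extensions of $W$ and $\overline W$ have
dimensions $a(W)$ and $b(W)$, in some order.
\end{proof}

Given a Prym datum, let $\Omega$ be the set of irreducible representations of
$G$ which are nontrivial on $N$. We write $d(\rho)=\dim\rho$. The
Chevalley--Weil formula \cite{cw} says that
$V=\bigoplus_{\rho\in\Omega}\rho^{\oplus a(\rho)}$; the opposite orientation
convention replaces $V$ by $\overline V$, which does not affect $n$. Let
$\nu(\rho)$ be $1$, $0$ or $-1$ according as $\rho$ is real, complex or
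quaternionic. Then
\begin{equation}\label{nsum}
n=\sum_{\rho\in\Omega}n(\rho),\qquad
n(\rho):=\tfrac12a(\rho)\big(b(\rho)+\nu(\rho)\big).
\end{equation}

We call a nontrivial irreducible representation $\rho$ of $\pi$ {\bf rigid} if
$n(\rho)=0$, and {\bf mobile} otherwise. Thus $\rho$ is rigid exactly when
$a(\rho)b(\rho)=0$, or $\rho$ is quaternionic with $a(\rho)=b(\rho)=1$. A mobile
representation satisfies
\begin{equation}\label{mob}
n(\rho)\geq\tfrac14a(\rho)b(\rho)\geq\tfrac14.
\end{equation}

Sums over $\Omega$ are computed using the complement of $\CC[G/N]$ in the
regular representation, which we denote by
$$U=\bigoplus_{\rho\in\Omega}\rho^{\oplus d(\rho)},\qquad
R:=\dim U=|G|-|G/N|\geq |G|/2.$$
Let $u_m$ be the uniform probability measure on the $m$th roots of unity.

\begin{lem}\label{avg} Let $x\in G$ have order $m\geq 2$. The normalized
eigenvalue measure of $x$ on $U$ is at most $2u_m$, and
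$$\tr\varphi(x\mid U)\geq\frac R2\Big(1-\frac1m\Big),\qquad
\tr\psi(x\mid U)\geq\frac{2R}9.$$
\end{lem}

\begin{proof} Let $m'$ be the order of $x$ in $G/N$, and put $\epsilon=1/|N|$.
The measure in question is $(u_m-\epsilon u_{m'})/(1-\epsilon)$, which gives the
first assertion. The integral of $\varphi$ against $u_m$ is $\frac12(1-1/m)$.
That of $\psi$ is $\frac14$ for $m$ even, and $\frac14(1-1/m^2)$ for $m$ odd.
Neither increases when $m$ is replaced by its divisor $m'$, so each is a lower
bound for the corresponding integral against our measure.
\end{proof}

We need one geometric fact about data with $n=0$.

\begin{lem}\label{xiao} If $n=0$, then $g\leq 6g(C/N)+1$.
\end{lem}

\begin{proof} The curves $C$ form an algebraic locus of dimension $\delta\geq 1$
in the moduli space of curves, and a finite cover of this locus carries a family
with $G$-action \cite{gh}. Restricting to a suitable curve and completing, we
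get a fibration of genus $g$ which is not isotrivial. Since $n=0$, the period
map of $P$ is constant. The monodromy on $H^1(P,\ZZ)$ then preserves the Hodge
metric, so it is finite, and becomes trivial after a base change. The relative
irregularity of the fibration is then at least $\dim P=g-g(C/N)$. By a theorem
of Xiao \cite{xi}, a non-isotrivial fibration of genus $g\geq 2$ has relative
irregularity at most $(5g+1)/6$. The lemma follows.
\end{proof}

Each of the two kinds of rigid representation accounts for an infinite series
of data with $n=0$.

\begin{ex}\label{zero} Let $h=0$ and $G=\ZZ/2m$ with $m\geq2$. Take
$(g_1,\dots,g_4)=(1,1,m-1,m-1)$ and $|N|=2$. A character in $\Omega$ takes values
$z,z,-\bar z,-\bar z$ on the $g_i$. It has $a=0$ if $\operatorname{Im}z\geq0$,
and $b=0$ if $\operatorname{Im}z\leq0$. So $n=0$.

Next let $h=r=1$ and
$G=\langle x,y\mid x^{2m}=1,\ y^2=x^m,\ yxy^{-1}=x^{-1}\rangle$ with $m$ even.
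Send $\alpha_1,\beta_1$ to $x,y$, and take $N=\langle y^2\rangle$. Every
$\rho\in\Omega$ is quaternionic of dimension $2$, and $g_1=x^{-2}$ acts
nontrivially. So $a(\rho)=1$, and again $n=0$.
\end{ex}

\section{Reduction to virtually abelian groups}

We first dispose of families of dimension at least $4$.

\begin{prop}\label{large} If $\delta\geq 4$, then
$n\geq|G|(4\delta-15)^2/1296$.
\end{prop}

\begin{proof} Put $\ell(\rho)=\min\{a(\rho),b(\rho)\}$, and write
$y_+=\max\{y,0\}$. If $\nu(\rho)\geq0$, then $2n(\rho)\geq\ell(\rho)^2$. If
$\nu(\rho)=-1$, then $d(\rho)\geq2$ and $2n(\rho)=\ell(\rho)(\ell(\rho)-1)$. In
both cases
$$2n(\rho)\geq\big(\ell(\rho)-d(\rho)/2\big)_+^2.$$
We have $\ell(\rho)\geq(h-1)d(\rho)+\sum_i\tr\psi(g_i\mid\rho)$, so Lemma
\ref{avg} gives
$$\sum_{\rho\in\Omega}d(\rho)\Big(\ell(\rho)-\frac{d(\rho)}2\Big)
\geq R\Big(h-\frac32+\frac{2r}9\Big)\geq R\cdot\frac{4\delta-15}{18}.$$
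Since $\sum_\Omega d(\rho)^2=R$, the Cauchy--Schwarz inequality yields
$2n\geq R(4\delta-15)^2/324$. Finally $R\geq|G|/2$.
\end{proof}

Only finitely many pairs $(h,r)$ remain. For the rest of this section and the
next we fix $(h,r)$, and consider sequences of Prym data, indexed by $k$.

\begin{prop}\label{reduce} Suppose that $n_k/|G_k|\to0$. Then, along a
subsequence, the groups $G_k$ have abelian normal subgroups of bounded index.
\end{prop}

\begin{proof} Let $c_k$ be the number of conjugacy classes of $G_k$. Suppose
first that $c_k/|G_k|$ is bounded away from $0$ along a subsequence. A theorem
of P.~M.~Neumann \cite{ne} then gives normal subgroups $K_k\subseteq L_k$ of
$G_k$ with $L_k/K_k$ abelian, and with $|K_k|$ and $[G_k:L_k]$ bounded. Since
$G_k$ has $2h+r$ generators, $L_k$ has a bounded number of generators. Each of
them has at most $|K_k|$ conjugates in $L_k$. So the center of $L_k$ has bounded
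index, and we are done.

We may therefore assume that $c_k/|G_k|\to0$. A rigid representation has
$ab\leq1$, so \eqref{mob} gives
\begin{equation}\label{small}
\frac1{R_k}\sum_{\rho\in\Omega_k}a(\rho)b(\rho)\leq\frac{4n_k+c_k}{R_k}\to0.
\end{equation}

Passing to a subsequence, we arrange that each order $m_i$ is either constant or
tends to infinity. By a diagonal argument, we also arrange that for all $i$ and
all $j\in\ZZ$, the size of the conjugacy class of $g_i^j$ is either bounded or
tends to infinity. For fixed $i$, the integers $j$ for which it is bounded form a
subgroup of $\ZZ$. Let $e_i\in\{1,2,\dots,\infty\}$ be the index of this
subgroup. Our claim is that
$$\kappa':=2h-2+\sum_i\Big(1-\frac1{e_i}\Big)<0.$$

To prove this, choose $\rho\in\Omega_k$ at random with probability
$d(\rho)^2/R_k$, and let $\mu_i^{(k)}$ be the normalized eigenvalue measure of
$g_i$ on $\rho$. The space of probability measures on the circle is compact and
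metrizable. So along a subsequence the tuple $(\mu_i^{(k)})_i$ converges in law
to a random tuple $(\mu_i)_i$. The orthogonality relations give
$$\EE\,\Big|\int z^j\,d\mu_i^{(k)}\Big|^2
=\frac1{R_k}\sum_{\rho\in\Omega_k}|\tr\rho(g_i^j)|^2
\leq\frac{2}{|\text{class of }g_i^j|}.$$
Hence, almost surely, $\mu_i$ is invariant under multiplication by the $e_i$th
roots of unity, and is Haar measure if $e_i=\infty$.

Consider the bounded functions
$$A=h-1+\sum_i\int\varphi(z)\,d\mu_i,\qquad
B=h-1+\sum_i\int\varphi(\bar z)\,d\mu_i.$$
On the tuple $(\mu_i^{(k)})_i$ they take the values $a(\rho)/d(\rho)$ and
$b(\rho)/d(\rho)$. We check that the discontinuity of $\varphi$ at $1$ does not
prevent us from passing to the limit. If $m_i$ is constant, all the measures
with index $i$ are supported on a fixed finite set, and integration of $\varphi$
is continuous on such measures. If $m_i\to\infty$, then by Lemma \ref{avg} the
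mean of $\mu_i$ is at most twice Haar measure. So almost surely $\mu_i$ has no
atom at $1$, and integration of $\varphi$ is continuous at $\mu_i$. It follows
that $(a/d,b/d)$ converges in law to $(A,B)$.

Thus $A,B\geq0$ almost surely. We have $\EE(AB)=0$ by \eqref{small}, and
$\EE(A+B)\geq1/6$ by Lemma \ref{avg} and the bound $\kappa\geq1/6$. We may
therefore fix a tuple $(\mu_i)_i$ with the invariance properties above, for
which one of $A,B$ is zero and the other is positive. The invariance gives
$$A=\frac{\kappa'}2+\sum_{e_i<\infty}\frac1{e_i}\int\varphi(z^{e_i})\,d\mu_i,
\qquad
B=\frac{\kappa'}2+\sum_{e_i<\infty}\frac1{e_i}\int\varphi(\bar z^{e_i})\,d\mu_i.$$
Both sums are non-negative. Each vanishes exactly when every $\mu_i$ with
$e_i<\infty$ is supported on the $e_i$th roots of unity. If $\kappa'\geq0$, then
$A=0$ would be equivalent to $B=0$. This proves the claim.

It follows that $h=0$. Moreover, the $e_i$ different from $1$ either form a
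spherical triple, or there are at most two of them, with at most one infinite.
In all cases the quotient of $\pi$ by the relations $x_i^{e_i}=1$, for
$e_i<\infty$, is finite. Let $X_k\subseteq G_k$ be the union of the conjugacy
classes of the corresponding elements $g_i^{e_i}$. Then $\langle X_k\rangle$ has
bounded index. The size of $X_k$ is bounded, so its centralizer has bounded index
as well. The intersection of these two normal subgroups is abelian, as desired.
\end{proof}

\section{The virtually abelian case}

We begin by showing that rigidity passes to limits, as long as the trivial
representation does not appear.

\begin{lem}\label{closed} Let $W\in\Hom(\pi,U(d))$ be a limit of rigid
irreducible representations $\rho_j$. If $W$ has no nonzero invariant vector,
then every irreducible summand of $W$ is rigid.
\end{lem}

\begin{proof} We use Lemma \ref{ab} throughout. If $a(\rho_j)=0$ for infinitely
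many $j$, then $a(W)\leq0$, so every summand has $a=0$. The same applies to $b$.

Otherwise we may assume that every $\rho_j$ is quaternionic with $a(\rho_j)=1$.
Then $a(W)\leq1$. Each $\rho_j$ commutes with an antiunitary operator of square
$-1$, and by compactness so does $W$. Let $\rho$ be an irreducible summand of $W$.
If $\rho$ is complex, then $\rho\oplus\bar\rho\subseteq W$, so
$a(\rho)+b(\rho)\leq1$. If $\rho$ is real, it has even multiplicity, so
$a(\rho)=0$. If $\rho$ is quaternionic, then $a(\rho)\leq1$. In each case $\rho$
is rigid.
\end{proof}

The next proof passes from convergence of characters to convergence of spectral
measures, as in L\"uck's approximation theorem \cite{lu}.

\begin{prop}\label{virt} Suppose that $|G_k|\to\infty$, that $n_k>0$ for all $k$,
and that $G_k$ has an abelian normal subgroup $H_k$ of bounded index. Then
$\limsup n_k/|G_k|>0$.
\end{prop}

\begin{proof} We pass to subsequences freely, and divide the proof into four
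steps.

\smallskip
{\it Step 1: the limit group.} Since $\pi$ is finitely generated, we may assume
that the preimage $\pi'\subseteq\pi$ of $H_k$ is independent of $k$. Let $q$ be
its index. We may also assume that, for each $x\in\pi$, each of the statements
``$x$ maps to $1$ in $G_k$'' and ``$x$ maps into $N_k$'' is eventually true or
eventually false. Finally, we assume that $1/|N_k|$ has a limit $\epsilon$.

Let $\Gamma$ be the quotient of $\pi$ by the elements which eventually map to
$1$. Let $N_\infty\subseteq\Gamma$ be the normal subgroup of elements which
eventually map into $N_k$. The image $\Lambda$ of $\pi'$ in $\Gamma$ is abelian
and normal, of index $q$. Both $\Gamma$ and the $G_k$ are quotients of
$\pi/[\pi',\pi']$, in which every subgroup is finitely generated. So after
discarding finitely many terms, every $G_k$ is a quotient of $\Gamma$, and
$N_\infty$ maps into $N_k$.

If $\epsilon>0$, we may assume that $|N_k|=1/\epsilon$ for all $k$. Then
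$N_\infty$ is finite, and we may assume that it injects into every $N_k$. We put
$s=\epsilon|N_\infty|$, so that $s=1$ or $s\leq1/2$, and let $E\in\CC[\Gamma]$ be
the central idempotent which averages over $N_\infty$. If $\epsilon=0$, we put
$s=0$ and $E=0$.

For $\chi$ in the compact group $\widehat\Lambda$, let $W_\chi$ be the induced
representation of $\Gamma$. For every $x\in\Gamma$ we have
\begin{equation}\label{trace}
\lim_k\frac{\tr(x\mid U_k)}{|G_k|}
=\mathbf 1_{\{1\}}(x)-\epsilon\,\mathbf 1_{N_\infty}(x)
=\frac1q\int_{\widehat\Lambda}\tr\big((1-sE)x\mid W_\chi\big)\,d\chi.
\end{equation}
The first equality follows from the definition of $U_k$. The second holds because
$\frac1q\int\tr(\,\cdot\mid W_\chi)\,d\chi$ extracts the coefficient of the
identity in $\CC[\Gamma]$.

\smallskip
{\it Step 2: a mobile representation.} We fix a mobile irreducible representation
$\rho_0$ of $\Gamma$, as follows.

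If $s=1$, then $N_k$ is the image of $N_\infty$ for all $k$. Since $n_k>0$, we can
take for $\rho_0$ a mobile member of one of the sets $\Omega_k$. Then $E$ acts as
zero on $\rho_0$, and on every member of every $\Omega_k$.

If $s\leq1/2$, we consider the Prym datum obtained by replacing $N_k$ by $H_k$.
The genus of $C_k/H_k$ is bounded, while that of $C_k$ tends to infinity by
\eqref{rh}. By Lemma \ref{xiao}, the new datum has $n>0$ for large $k$. So we can
take $\rho_0$ to be mobile and nontrivial on $\Lambda$.

In both cases $1-sE$ is positive semidefinite in every representation of
$\Gamma$, and is a positive scalar on $\rho_0$.

\smallskip
{\it Step 3: separation from the rigid representations.} Irreducible
representations of $\Gamma$ have dimension at most $q$. Inside the compact space
$\coprod_{d\leq q}\Hom(\Gamma,U(d))$, let $\cR$ be the closure of the set of
representations isomorphic to a rigid member of some $\Omega_k$. We claim that no
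$W\in\cR$ contains $\rho_0$.

Suppose that $W=\lim\rho_j$ does, with the $\rho_j$ in this set. By Lemma
\ref{closed}, we get a contradiction once we show that $W$ has no nonzero
invariant vector. If $s=1$, this holds because $E$ acts as zero on $W$. If
$s\leq1/2$, we use that the characters of $\Lambda$ occurring in $\rho_j$ lie in a
single orbit of the finite group $\Gamma/\Lambda$. The same is then true for $W$.
As $\rho_0$ is nontrivial on $\Lambda$, this orbit does not contain the trivial
character. This proves the claim.

For a representation $W$ of $\Gamma$, define an operator on $W\otimes\bar\rho_0$
by
$$\Delta_W=\sum_y(1-y)^*(1-y),$$
where $y$ runs over the $2h+r$ generators of $\pi$, acting diagonally. Its
spectrum lies in $[0,4(2h+r)]$, and its kernel is $\Hom_\Gamma(\rho_0,W)$. By the
claim and the compactness of $\cR$, there is an $\eta>0$ with $\Delta_W\geq\eta$
for all $W\in\cR$.

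\smallskip
{\it Step 4: counting.} For every continuous function $F$ on $[0,4(2h+r)]$, we
have
\begin{equation}\label{limit}
\lim_k\frac{\tr F(\Delta_{U_k})}{|G_k|}
=\frac1q\int_{\widehat\Lambda}\tr\big((1-sE)F(\Delta_{W_\chi})\big)\,d\chi,
\end{equation}
where $1-sE$ acts on the factor $W_\chi$. Indeed, for polynomial $F$ this is a
finite linear combination of the identities \eqref{trace}, and the general case
follows by uniform approximation.

Take $F(y)=\max\{0,1-y/\eta\}$. The integrand in \eqref{limit} is continuous and
non-negative. It is positive whenever $W_\chi$ contains $\rho_0$, which happens
for some $\chi$ by Frobenius reciprocity. So the limit is positive.

On the other hand, $F(\Delta_\rho)=0$ for every rigid $\rho\in\Omega_k$, by Step 3.
By \eqref{mob}, there are at most $4n_k$ mobile members of $\Omega_k$. Each
contributes at most $d(\rho)^2d(\rho_0)\leq q^3$ to $\tr F(\Delta_{U_k})$. Hence
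$\tr F(\Delta_{U_k})\leq4q^3n_k$, and the proposition follows.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{gap}] For $\delta\geq4$ we apply Proposition
\ref{large}, noting that $4\delta-15\geq\delta/4$. If the theorem failed for
$\delta\leq3$, there would be a sequence of data with fixed $(h,r)$, with $n_k>0$
and $n_k/|G_k|\to0$. In particular $|G_k|\to\infty$. Proposition \ref{reduce}
would give a subsequence contradicting Proposition \ref{virt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] If $0<n\leq\delta$, then Theorem
\ref{gap} gives $|G|\,\delta\leq1/c$. This bounds $|G|$, $h$ and $r$, leaving
finitely many data.
\end{proof}

\section{Other special subvarieties}

We now assume that $h=0$, and prove Theorem \ref{geod}. Let $f:C\to\PP^1$ be a
general member of the family, and $t$ a coordinate on $\PP^1$. Let $\cV$ be the
complement of the $N$-invariants in $f_*K_C$. This is a bundle of rank $R$ with
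$H^0(\cV)=V$. Away from $\infty$ and the branch points, it carries the
nondegenerate symmetric form
$$\langle\omega,\omega'\rangle=\sum_{x\in G}x^*(\omega\omega')/dt^2.$$
Split $\cV$ into line bundles, and let $\cV_j$ be the sum of those of degree at
least $j$. We test the geodesic condition on Schiffer variations, which were used
to study totally geodesic submanifolds of the Torelli locus in \cite{cfg}.

\begin{prop}\label{orth} If $Z$ is totally geodesic, then
$\langle\cV_2,\cV_1\rangle=0$.
\end{prop}

\begin{proof} The tangent space to Siegel space at $P$ is the space of symmetric
bilinear forms on $V$. Using a basis which is orthonormal for the Hodge metric, we
write these as symmetric matrices. Let $\fp$ be the tangent space to $Z$. Since $Z$
is totally geodesic, $\fp$ is preserved by the curvature tensor, which means that
\begin{equation}\label{triple}
\theta_1\bar\theta_2\theta_3+\theta_3\bar\theta_2\theta_1\in\fp
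\qquad\text{for all }\theta_1,\theta_2,\theta_3\in\fp.
\end{equation}

As $f$ is general, $\fp$ is the image of the differential of the period map. The
codifferential is the multiplication map $S^2V\to H^0(K_C^2)$, followed by
averaging over $G$. So $\fp$ is spanned by the forms
$\theta_x(\omega,\omega')=\langle\omega,\omega'\rangle(x)$, where $x\in\CC$ is not
a branch point. In particular, every $\theta\in\fp$ satisfies
\begin{equation}\label{hankel}
\theta(\omega,\omega')=\theta(u\omega,u^{-1}\omega')
\end{equation}
whenever $u$ is a rational function of $t$ and all four arguments lie in $V$.

Fix $\theta\in\fp$ and two such points $x\neq z$. The value of the bilinear form
$\theta_x\bar\theta\theta_z$ on $(\omega,\omega')$ depends only on $\omega(x)$ and
$\omega'(z)$. Write it as $T(\omega(x),\omega'(z))$. By \eqref{triple}, the form
$$\Theta(\omega,\omega')=T(\omega(x),\omega'(z))+T(\omega'(x),\omega(z))$$
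lies in $\fp$.

Let $v$ lie in the fiber of $\cV_2$ at $x$, and $w$ in the fiber of $\cV_1$ at $z$.
Choose $\omega\in H^0(\cV_2)$ with $\omega(x)=v$, vanishing to second order at $z$.
Choose $\omega'\in H^0(\cV_1)$ with $\omega'(z)=w$ and $\omega'(x)=0$. Put
$u=(t-x)/(t-z)$. Then $u\omega$ and $u^{-1}\omega'$ lie in $V$, and $u\omega$
vanishes at both $x$ and $z$. By \eqref{hankel},
$$T(v,w)=\Theta(\omega,\omega')=\Theta(u\omega,u^{-1}\omega')=0.$$

Thus $\theta_x\bar\theta\theta_z$ vanishes on $H^0(\cV_2)\times H^0(\cV_1)$. By
continuity this holds for $x=z$ too, so by linearity it holds for
$\theta\bar\theta\theta$. The matrices $\theta\bar\theta\theta$ span $\fp$: an
element $\theta\in\fp$ orthogonal to all of them has
$\tr\big((\theta\theta^*)^2\big)=0$, so is zero. Hence every $\theta_x$ vanishes on
$H^0(\cV_2)\times H^0(\cV_1)$. Both bundles are globally generated, so the
proposition follows.
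\end{proof}

The degree estimate in the next proof is the easy direction of the
Mehta--Seshadri theorem \cite{ms}.

\begin{proof}[Proof of Theorem \ref{geod} (i)] Let $\cA$ be the complement of the
$N$-invariants in $f_*\cO_C$. Duality gives $\cA\cong\cV^\vee(-2)$. For $j=1,2$, let
$\cA_j\subseteq\cA$ be the annihilator of $\cV_j$, and let $R_j$ be the rank of
$\cV_j$. From the splitting of $\cV$ we get
\begin{equation}\label{degs}
-\deg\cA_1\leq2(R-R_1),\qquad -\deg\cA_2\leq2(R-R_1)+3(R_1-R_2).
\end{equation}
At the generic point, multiplication by $dt$ identifies $\cA$ with $\cV$, and the
trace form with $\langle\ ,\ \rangle$. So Proposition \ref{orth} says that
$\cA_2^\perp\subseteq\cA_1$ there.

We have $\cA=f_*(\cO_C\otimes U)^G$, and the trace form comes from the standard
nondegenerate symmetric form on $U\subseteq\CC[G]$. Let $\cB_j$ be the saturation of
$f^*\cA_j$ in $\cO_C\otimes U$. These are $G$-equivariant subbundles with
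$\cB_2^\perp\subseteq\cB_1$. Choose a point of $C$ over the $i$th branch point, and
let $B_{ji}\subseteq U$ be the fiber of $\cB_j$ there. It is stable under the
stabilizer of the point. For a suitable generator $y_i$ of the stabilizer, the
colength of $f^*\cA_j$ in $\cB_j$ at this point is $m_i\tr\varphi(y_i\mid B_{ji})$.
A subbundle of a trivial bundle has degree at most $0$, so
\begin{equation}\label{par}
\sum_i\tr\varphi(y_i\mid B_{ji})\leq-\deg\cA_j.
\end{equation}

The $\lambda$-eigenspace of $y_i$ on $U$ is dual to the $\bar\lambda$-eigenspace,
and $B_{2i}^\perp\subseteq B_{1i}$. So the multiplicity of $\lambda$ on $B_{1i}$ plus
that of $\bar\lambda$ on $B_{2i}$ is at least the multiplicity of $\lambda$ on $U$.
By Lemma \ref{avg},
$$\tr\varphi(y_i\mid B_{1i})+\tr\varphi(y_i\mid B_{2i})
\geq\tr\psi(y_i\mid U)\geq2R/9.$$
Summing over $i$, and using \eqref{degs} and \eqref{par}, we find
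$$2rR/9\leq4R-R_1-3R_2\leq4(R-R_2).$$

Suppose that $r\geq17$. Then $R_2\leq R/18$. Since $B_{2i}$ has codimension $R_2$ in
$U$, Lemma \ref{avg} gives $\tr\varphi(y_i\mid B_{2i})\geq R/4-R/18=7R/36$. By
\eqref{par}, we get $-\deg\cA_2\geq119R/36>3R$, contradicting \eqref{degs}.
\end{proof}

The bound cannot be lowered below $12$. Take $G=(\ZZ/2)^2$ with $N$ the diagonal, and
six branch points of each of the types $(1,0)$ and $(0,1)$. Then $P$ is isogenous to
a product of two general Jacobians of genus $2$, and $Z=S$ has dimension $6$.

\begin{proof}[Proof of Theorem \ref{geod} (ii)] We have $r\leq16$ by (i), and
$n\geq\dim Z>0$. By Theorem \ref{gap} it is enough to bound $n$, and for this it is
enough to bound the number of mobile characters $\chi\in\Omega$. There are at most
$2^r$ real characters, so we consider only the others. We may also fix the set
$I=\{i:\chi(g_i)\neq1\}$.

Let $H_\chi$ be the $\chi$-eigenspace of $H^1(C,\CC)$. It has signature
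$(a,b)=(a(\chi),b(\chi))$, with $a,b\geq1$ and $a+b=|I|-2$. The summands of $\cV$
belonging to $\chi$ and $\bar\chi$ are $\cO(a-1)$ and $\cO(b-1)$, and they pair
nontrivially. By Proposition \ref{orth}, either $\min\{a,b\}=1$ or $a=b=2$.

The period map of $H_\chi$ factors through the Teichm\"uller space of the points
indexed by $I$. On that space it is an immersion, since its codifferential is the
surjection
$$H^0(\cO(a-1))\otimes H^0(\cO(b-1))\to H^0(\cO(|I|-4)).$$
The fixed locus of $G$ in Siegel space is a product of domains indexed by the pairs
$\{\chi,\bar\chi\}$, and the projection of a totally geodesic submanifold to any set
of factors is totally geodesic. Finally, the pure mapping class group acts
projectively on $H_\chi$. For distinct $i,j\in I$, a Dehn twist about a curve
enclosing just the $i$th and $j$th branch points has eigenvalues proportional to
\begin{equation}\label{twist}
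1,\dots,1,\chi(g_ig_j)^{\pm1};
\end{equation}
see \cite{dm}.

Suppose that $a=b=2$. The period domain is that of $SO(4,2)$, acting on a real form
of $\bigwedge^2H_\chi$, and the image of the period map is open in a totally geodesic
complex hypersurface. Such a hypersurface is defined by orthogonality to a
non-isotropic vector. So the monodromy preserves a symplectic form on $H_\chi$ up to
scalars, and the four eigenvalues \eqref{twist} fall into two pairs with equal
products. Thus $\chi(g_ig_j)=1$ for all distinct $i,j\in I$. This forces $\chi$ to be
real, which we have excluded.

Replacing $\chi$ by $\bar\chi$ if necessary, we therefore have $a=1$, and the period
domain is a ball of dimension $|I|-3$. Let $\chi'\neq\chi,\bar\chi$ be another such
character with the same set $I$. The image of the pair of period maps is open in a
totally geodesic submanifold of the product of the two balls. This submanifold
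projects locally isomorphically to each factor, so it is the graph of an isomorphism
between the balls. Hence the projective monodromy representations of $\chi$ and
$\chi'$ are conjugate. By \eqref{twist}, we get $\chi'(g_ig_j)=\chi(g_ig_j)^{\pm1}$
for all distinct $i,j\in I$. Since $|I|\geq3$, the numbers $\chi'(g_ig_j)$ determine
each $\chi'(g_i)^2$. So the number of possibilities for $\chi'$ is bounded, as
desired.
\end{proof}

We close with the case of Galois families left open by our results.

\begin{ques}\label{rest} Are there only finitely many Prym data for which $Z$ is
special of positive dimension but different from $S$?
\end{ques}

By Theorem \ref{gap}, this is equivalent to asking whether $n$ is bounded on such
data. For covers of the line, only nonabelian groups with $r\leq16$ remain to be
considered.

\begin{thebibliography}{99}

\bibitem{cw}
C.~Chevalley and A.~Weil, \emph{\"Uber das Verhalten der Integrale 1.~Gattung bei
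Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg \textbf{10}
(1934), 358--361.

\bibitem{cfg}
E.~Colombo, P.~Frediani and A.~Ghigi, \emph{On totally geodesic submanifolds in the
Jacobian locus}, Internat. J. Math. \textbf{26} (2015).

\bibitem{cfgp}
E.~Colombo, P.~Frediani, A.~Ghigi and M.~Penegini, \emph{Shimura curves in the Prym
locus}, arXiv:1706.02364.

\bibitem{cgp}
D.~Conti, A.~Ghigi and R.~Pignatelli, \emph{Some evidence for the Coleman--Oort
conjecture}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{116} (2022).

\bibitem{dm}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and
non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem{fr}
P.~Frediani, \emph{Abelian covers and second fundamental form}, arXiv:2105.07947.

\bibitem{fgp}
P.~Frediani, A.~Ghigi and M.~Penegini, \emph{Shimura varieties in the Torelli locus
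via Galois coverings}, Int. Math. Res. Not. (2015), 10595--10623.

\bibitem{fgs}
P.~Frediani, A.~Ghigi and I.~Spelta, \emph{Infinitely many Shimura varieties in the
Jacobian locus for $g\leq4$}, arXiv:1910.13245.

\bibitem{fg}
P.~Frediani and G.~P. Grosselli, \emph{Shimura curves in the Prym loci of ramified
double covers}, arXiv:2007.09646.

\bibitem{fgm}
P.~Frediani, G.~P. Grosselli and A.~Mohajer, \emph{Higher dimensional Shimura
varieties in the Prym loci of ramified double covers}, arXiv:2101.09016.

\bibitem{gh}
G.~Gonz\'alez D\'iez and W.~J. Harvey, \emph{Moduli of Riemann surfaces with
symmetry}, Discrete groups and geometry, London Math. Soc. Lecture Note Ser. 173,
1992, pp.~75--93.

\bibitem{gm}
G.~P. Grosselli and A.~Mohajer, \emph{Shimura subvarieties in the Prym locus of
ramified Galois coverings}, arXiv:2106.05704.

\bibitem{lu}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional
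analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{ms}
V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with
parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem{moh1}
A.~Mohajer, \emph{On Shimura subvarieties of the Prym locus}, arXiv:1804.10131.

\bibitem{moh2}
A.~Mohajer, \emph{Families of Prym varieties of abelian coverings and Shimura
varieties}, arXiv:2202.04788.

\bibitem{mo}
B.~Moonen, \emph{Special subvarieties arising from families of cyclic covers of the
projective line}, Doc. Math. \textbf{15} (2010), 793--819.

\bibitem{ne}
P.~M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math.
Soc. \textbf{21} (1989), 456--458.

\bibitem{xi}
G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276}
(1987), 449--466.

\end{thebibliography}
\end{document}
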